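\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The converse of Gasymov's theorem]{Trigonometric polynomials, Floquet spectra and the converse of Gasymov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complex periodic potential on $\R^d$. Gasymov (Funct. Anal. Appl. 1980) proved for $d=1$ that $-\Delta+V$ has the same Floquet spectrum as $-\Delta$ if all frequencies of $V$ are positive. The same holds in every dimension if the frequencies lie in an open half-space. We prove the converse for trigonometric polynomials, for $d=1$ and for almost every lattice in each dimension $d\geq2$. No condition is imposed on the degree or on the coefficients.

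For $d=1$ we show more: if a trigonometric polynomial has frequencies of both signs, then the spectrum of its Hill operator has infinitely many endpoints. In particular, a conjecture of Papanicolaou holds for trigonometric polynomials. The case $d\geq 2$ is reduced to $d=1$ by a degeneration in which a lattice vector becomes isotropic.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\R^d$ be a lattice and let
\[
V(x)=\sum_{\alpha\in S}c_\alpha e^{i\alpha\cdot x},\qquad c_\alpha\in\C\setminus\{0\},
\]
be a trigonometric polynomial with the finite frequency set $S\subset L$. For $k\in\C^d$ we consider the operator
\[
H_V(k):=(-i\nabla+k)^2+V
\]
on the torus whose characters are $e^{i\gamma\cdot x}$, $\gamma\in L$. The eigenvalues of $H_0(k)$ are $(k+\gamma)\cdot(k+\gamma)$, $\gamma\in L$.

\medskip
\noindent{\bf Definition.} {\it The potential $V$ is Floquet isospectral to zero if $H_V(k)$ and $H_0(k)$ have the same eigenvalues for every $k\in\R^d$. It is one-sided if $0\notin\conv S$, i.e. if $S$ lies in an open half-space whose boundary passes through $0$.}
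\medskip

For $d=1$ we take $L=\Z$, write $q$ for $V$, and consider Hill's equation
\begin{equation}\label{hill}
-y''(x)+q(x)y(x)=\lambda y(x).
\end{equation}
Let $T$ be the monodromy operator $y(x)\mapsto y(x+2\pi)$ and $\triangle(\lambda):=\frac12\operatorname{tr}T$. The spectrum of $-d^2/dx^2+q$ in $L^2(\R)$ is the conditional stability set
\[
\sigma(q):=\triangle^{-1}([-1,1]).
\]
It is a union of analytic arcs, and exactly $m$ semi-arcs issue from a zero of $\triangle^2-1$ of order $m$; see e.g. \cite{GW}. The zeros of odd order are called the \emph{endpoints} of $\sigma(q)$.

By Borg's theorem \cite{Borg}, a real potential with $\sigma(q)=[0,\infty)$ vanishes identically. Gasymov discovered that complex potentials behave differently.

\begin{Theorem}\cite{Gas,Vel}\label{thmA}
A one-sided trigonometric polynomial is Floquet isospectral to zero. In particular, for $d=1$ it satisfies $\sigma(q)=[0,\infty)$.
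\end{Theorem}

The case $d=1$ is due to Gasymov, who also allowed infinite series; for $d\geq2$ see Veliev \cite{Vel}. One-sided potentials were studied further by Guillemin and Uribe \cite{GU} and Shin \cite{Shin}, among others. Theorem \ref{thmA} leads to the following question: \emph{Is one-sidedness the only reason for a complex potential to have the free spectrum}? For $d=1$, Papanicolaou \cite{Pap} conjectured that the answer is yes for entire potentials. The analogous question for discrete operators was studied recently by Cobb, Faust and Kretschmer \cite{CFK}.

To our knowledge, the question was open even for trigonometric polynomials of one variable. Gap asymptotics were obtained by Grigis \cite{Gri} for real trigonometric polynomials, and by Djakov and Mityagin \cite{DM} for some complex ones with two or four terms. Such asymptotics answer the question as long as the leading coefficient is not zero, but this coefficient can vanish already for four terms. In higher dimensions, the closest result is the following theorem of Duistermaat and van der Kallen.

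\begin{Theorem}\cite{DK}\label{thmB}
Let $f$ be a complex Laurent polynomial in several variables. If the constant term of $f^j$ is zero for all $j\geq1$, then $0$ does not belong to the Newton polytope of $f$.
\end{Theorem}

The $j$-th heat invariant of $zV$ is a polynomial in $z$ whose coefficient of $z^j$ is a nonzero multiple of $\int V^j$. So Theorem \ref{thmB} shows that $V$ is one-sided if $zV$ has the heat invariants of the zero potential for infinitely many $z$. For a single potential, $\int V^j$ may cancel against the terms containing derivatives of $V$, and this argument gives nothing.

\subsection{New results}
Our first theorem settles the case of one variable, under a much weaker spectral assumption.

\begin{theorem}\label{main1}
Let $q$ be a complex trigonometric polynomial of one variable with mean value $q_0$. Then the following statements are equivalent.
\begin{itemize}
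\item[(1)] $q-q_0$ is one-sided.
\item[(2)] $\sigma(q)$ is a half-line.
\item[(3)] $\sigma(q)$ has only finitely many endpoints.
\end{itemize}
\end{theorem}

Let $e_1,\dots,e_d$ be a basis of $L$ and $g_{ij}:=e_i\cdot e_j$. We call $L$ \emph{generic} if the numbers $g_{ij}$, $i\leq j$, are algebraically independent over $\Q$. This does not depend on the basis, and almost every lattice is generic.

\begin{theorem}\label{main2}
Suppose that $d=1$ or that $L$ is generic. Then the following statements are equivalent for every trigonometric polynomial $V$ with frequencies in $L$.
\begin{itemize}
\item[(1)] $V$ is one-sided.
\item[(2)] $V$ is Floquet isospectral to zero.
\item[(3)] $|k|^2$ is an eigenvalue of $H_V(k)$ for every $k\in\R^d$.
\end{itemize}
\end{theorem}

For the remaining lattices we obtain a necessary condition.

\begin{theorem}\label{main3}
Let $L$ be any lattice, and suppose that $|k|^2$ is an eigenvalue of $H_V(k)$ for every $k\in\R^d$. Then $0\notin S$, and $S$ does not contain two vectors with opposite directions.
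\end{theorem}

\begin{remark}
In Theorem \ref{main2} only the lattice is generic. The coefficients $c_\alpha$ are arbitrary, and may depend algebraically on the $g_{ij}$. We do not know whether Theorem \ref{main2} holds for every lattice, for example for $\Z^2$. We also make no claim about entire potentials with infinitely many frequencies. Some restriction on $q$ is needed in Theorem \ref{main1}, since real Lam\'e potentials satisfy (3).
\end{remark}

\subsection{Ideas of the proofs}
For a complex potential, a double zero of $\triangle^2-1$ may correspond to a Jordan block of $T$. Hence Theorem \ref{main1}-(3) does not make $q$ algebro-geometric. It only shows that, near each large half-integer $k$, at least one of the two normalized Floquet solutions has no pole. We pair the Floquet solutions with subdominant solutions at $x=-i\infty$, in the spirit of Sibuya \cite{Sib}, and form functions of exponential type from the Wronskians. A count of zeros, as in Carlson's theorem, determines which Floquet solution is regular. The end $x=+i\infty$ gives the opposite answer.

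For $d\geq2$ we remove all frequencies not parallel to a lattice vector $\rho$. This is a formal version of the gauge transform (see e.g. \cite{PS}), and its first term is the directional potential of Eskin, Ralston and Trubowitz \cite{ERT}. The higher resonant terms are governed by the faces of $\conv S$, as in the work of Kozlov and Treshchev \cite{KT} on classical integrability. We use Theorem \ref{thmB} to show that they do not all vanish. A valuation for which $\rho\cdot\rho$ is small then produces a trigonometric polynomial of one variable that contradicts Theorem \ref{main1}.

Section \ref{sec2} contains the estimates for Floquet solutions and subdominant solutions, and Theorem \ref{main1} is proved in Section \ref{sec3}. In Section \ref{sec4} we develop the formal theory and prove Theorem \ref{main3}. Section \ref{sec5} is devoted to Theorem \ref{main2}.

\section{Preliminary: Floquet solutions and subdominant solutions}\label{sec2}

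In this section and the next one, we assume that
\begin{equation}\label{twosided}
q(x)=\sum_{j=-a}^{b}q_je^{ijx},\qquad a,b\geq1,\quad q_{-a}q_b\neq0,
\end{equation}
and that $\sigma(q)$ has finitely many endpoints. Our aim is a contradiction. Let $R$ be a large constant, which may be enlarged, and denote
\begin{gather*}
s=s(k):=2i\sin2\pi k,\qquad W(f,h):=fh'-f'h,\\
D_n:=\big\{|k-\tfrac n2|\leq\tfrac15\big\},\qquad
\Omega:=\big\{|k|>R,\ \operatorname{dist}(k,\tfrac12\Z)\geq\tfrac1{10}\big\}.
\end{gather*}

\begin{lemma}\label{lem21}
There is an even holomorphic function $\lambda(k)=k^2+O(1)$ on $|k|>R$ such that $\triangle(\lambda(k))=\cos2\pi k$.
\end{lemma}

\begin{proof}
Recall that $\triangle(z^2)=\cos2\pi z+O(|z|^{-1}e^{2\pi|\im z|})$. So on $\Omega$ the function $1-\triangle(z^2)^2$ has an odd square root $h(z)=(1+O(z^{-1}))\sin2\pi z$. All its large zeros have even order, hence $h$ extends holomorphically to $|z|>R$. Put
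\[
f(z):=e^{-2\pi iz}\big(\triangle(z^2)+ih(z)\big).
\]
Then $f(z)f(-z)=1$, and $f=1+O(z^{-1})$ on $\Omega\cap\{\im z\leq0\}$. Thus this estimate holds on $\Omega$, and for all large $z$ by the maximum principle. The function $k=z+\frac1{2\pi i}\log f(z)=z+O(z^{-1})$ is odd and satisfies $\triangle(z^2)=\cos 2\pi k$. We invert it near $\infty$ and set $\lambda(k)=z(k)^2$.
\end{proof}

From now on $\lambda=\lambda(k)$. Let $u_k$ be the solution of \eqref{hill} with $u_k(0)=1$ and $u_k'(0)=ik$, and write
\[
\Psi_k:=(T-e^{-2\pi ik})u_k=\mu(k)u_k+\nu(k)u_{-k}.
\]
Then $\mu,\nu$ are holomorphic on $|k|>R$ and $T\Psi_k=e^{2\pi ik}\Psi_k$. The conditions $\operatorname{tr}T=2\cos2\pi k$ and $\det T=1$ become
\begin{equation}\label{munu}
\mu(-k)=-\mu(k),\qquad \nu(k)\nu(-k)=\mu(k)(s-\mu(k)).
\end{equation}
Define the normalized Floquet solution $\psi_k:=\Psi_k/\mu(k)$. By \eqref{munu},
\begin{equation}\label{split}
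\Psi_k=s\,u_k+\nu(k)\psi_{-k},\qquad W(\Psi_k,\psi_{-k})=-2iks.
\end{equation}
Let $N_\pm$ be the set of large positive integers $n$ such that $\psi_{\pm k}$ is holomorphic for $k\in D_n$.

\begin{lemma}\label{lem22}
As $k\to\infty$ in $\Omega$, we have $\mu=s(1+o(1))$, $\nu=o(s)$ and
\begin{equation}\label{free}
\psi_k(x)=e^{ikx}(1+o(1)),\qquad \psi_k'(x)=ike^{ikx}(1+o(1))
\end{equation}
uniformly for $x\in\R$. Every large $n$ belongs to $N_+\cup N_-$. If $n\in N_+$, then $\Psi_k=0$ for some $k\in D_n$.
\end{lemma}

\begin{proof}
Let $e^{ikx}\chi(x)$ be a Floquet solution, where $\chi=\sum\chi_ne^{inx}\neq0$. Since $\chi$ is entire, $\|\chi\|:=\sum2^{|n|}|\chi_n|$ is finite. The equation says that $n(n+2k)\chi_n$ is the $n$-th Fourier coefficient of $(\lambda-k^2-q)\chi$. For $n\neq0$ and $k\in\Omega$ we have $|n(n+2k)|\geq|k|/5$, so $\|\chi-\chi_0\|\leq C|k|^{-1}\|\chi\|$. Hence a multiple of this solution has the form
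\[
\varphi_k=u_k+m(k)u_{-k},\qquad m(k)=o(1),
\]
and satisfies \eqref{free}. Expressing $u_k$ by $\varphi_{\pm k}$, we get $\Psi_k=s\varphi_k/(1-m(k)m(-k))$. This gives $\psi_k=\varphi_k$ and the estimates.

By Rouch\'e's theorem, $\mu$ has exactly one zero $k_n$ in $D_n$, and it is simple. So $n\in N_\pm$ if and only if $\nu(\pm k_n)=0$. The last two assertions now follow from \eqref{munu} and the definition of $\Psi_k$.
\end{proof}

Next we study \eqref{hill} near $x=-i\infty$. Write $x=\theta-i\tau$ with $\theta,\tau\in\R$, so that $y_{\tau\tau}=(\lambda-q)y$. We use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olv}. It says that along a path to infinity on which $\re\int\sqrt f$ is nondecreasing, the equation $y''=(f+h)y$ has a solution $f^{-1/4}e^{-\int\sqrt f}(1+\epsilon)$ with
\[
|\epsilon|,\ |f^{-1/2}\epsilon'|\leq e^{\mathcal V}-1,\qquad
\mathcal V=\int\big|f^{-1/4}(f^{-1/4})''-hf^{-1/2}\big|,
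\]
where $\mathcal V$ is taken over the remaining part of the path.

Choose $\theta_j=\theta_0+2\pi j/b$, $j\in\Z$, such that $-q_be^{ib\theta_j}>0$, and fix a large $\tau_0$. On the half-plane $\tau\geq\tau_0$, let $r_j$ and $r_j^{1/2}$ be the branches of $(-q)^{1/2}$ and $(-q)^{1/4}$ that are asymptotically positive on $\theta=\theta_j$. Note that $r_{j+1}=-r_j$. Taking $f=-q$ and $h=\lambda$, we obtain the \emph{subdominant solutions}
\[
y_j(x)\sim r_j(x)^{-1/2}\exp\Big(-i\int_{\theta_j-i\tau_0}^xr_j\Big),
\qquad \tau\to+\infty,\quad|\theta-\theta_j|<\frac{3\pi}b.
\]
Their initial values at $x=0$ are entire in $\lambda$ and bounded by $Ce^{C|\lambda|}$. The right hand side does not depend on $\lambda$. Evaluating the Wronskian on $\theta=\theta_j+\pi/b$, we find
\begin{equation}\label{dj}
y_{j+b}(x)=y_j(x-2\pi),\qquad W(y_j,y_{j+1})=d_j,
\end{equation}
where $d_j=d_{j+b}$ are nonzero constants.

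\begin{lemma}\label{lem23}
There is a constant $c_*\in\C$ such that the functions
\[
\Gamma_j(k):=\Gamma(2k/b)\,e^{(c_*+2\pi ij/b)k}
\]
have the following property. For fixed $j$ and $\eta>0$,
\begin{align}
|W(\psi_k,y_j)|&=|\Gamma_j(k)|e^{o(|k|)},\qquad k\in\Omega,\ |\arg k|\leq\tfrac\pi2-\eta,\label{asy1}\\
|W(u_k,y_j)|&=|\Gamma_j(k)|e^{o(n)},\qquad\ \ k\in D_n,\ n\to+\infty.\label{asy2}
\end{align}
\end{lemma}

\begin{proof}
Let $|\arg k|\leq\frac\pi2-\eta$. We work on the ray $\theta=\vartheta:=\theta_j+\frac2b\arg k$, $\tau\geq0$, along which $y_j$ decays. Put $t:=|q_b|e^{b\tau}/|k|^2$. Then
\[
f:=\lambda-q=k^2(1+t)+O(e^{(b-1)\tau})=k^2(1+t)(1+o(1))
\]
uniformly in $\tau$, so $\re\sqrt f>0$. Since $f_\tau,f_{\tau\tau}=O(|k|^2t)$, the Liouville--Green theorem with $h=0$ applies with $\mathcal V=O(|k|^{-1})$. Comparing the normalizations at $\tau=+\infty$, we obtain $y_j'(\vartheta)=-ik(1+o(1))y_j(\vartheta)$ and
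\[
\log|y_j(\vartheta)|=\re\Big(k\tau_0+\int_{\tau_0}^\infty(\sqrt f-r_j)\,d\tau\Big)+O(\log|k|).
\]
On the part $t\leq1$ we have $\sqrt f=k\sqrt{1+t}+O(|k|^{-1}e^{(b-1)\tau})$ and $r_j=k\sqrt t+O(e^{(b/2-1)\tau})$, and both errors integrate to $o(|k|)$. On the part $t\geq1$ we have
\[
\sqrt f-r_j=\frac{\lambda}{\sqrt f+r_j}=k(\sqrt{1+t}-\sqrt t)(1+o(1)).
\]
Since $d\tau=dt/(bt)$, it follows that
\[
\int_{\tau_0}^\infty(\sqrt f-r_j)\,d\tau=k\Big(\frac2b\log|k|+C\Big)+o(|k|),
\]
where $C$ is independent of $j$ and $k$.

If a solution $y$ satisfies \eqref{free} at $x=\vartheta$, then
\[
W(y,y_j)=-2ik(1+o(1))e^{ik\vartheta}y_j(\vartheta).
\]
Since $ik\vartheta+\frac2bk\log|k|=ik\theta_j+\frac2bk\log k$, Stirling's formula gives $|W(y,y_j)|=|\Gamma_j|e^{o(|k|)}$ for a suitable $c_*$. This applies to $\psi_k$ for $k\in\Omega$. It also applies to $u_k$ for $k\in D_n$, because $\im k$ and $\vartheta$ are bounded there.
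\end{proof}

\section{Hill operators: Proof of Theorem \ref{main1}}\label{sec3}

We keep the assumptions of Section \ref{sec2} and define
\[
Q_j(k):=W(\Psi_k,y_j),\qquad B_j(k):=W(\psi_{-k},y_j)=-\frac{Q_j(-k)}{\mu(k)},\qquad P_j:=\frac{B_j}{Q_j}.
\]
By \eqref{dj} we have $Q_{j+b}=e^{2\pi ik}Q_j$ and $B_{j+b}=e^{-2\pi ik}B_j$. The Pl\"ucker relation and \eqref{split} give $Q_jB_{j+1}-Q_{j+1}B_j=-2iks\,d_j$. Hence
\begin{equation}\label{Pj}
P_{j+1}-P_j=\frac{-2iks\,d_j}{Q_jQ_{j+1}},\qquad P_{j+b}=e^{-4\pi ik}P_j.
\end{equation}
Summing over a period yields $P_j=2ike^{2\pi ik}\sum_{l=j}^{j+b-1}d_l/(Q_lQ_{l+1})$. Together with \eqref{asy1}, this implies
\begin{equation}\label{Bsmall}
|B_j(k)|\leq\frac{e^{C|k|}}{|\Gamma(2k/b)|},\qquad k\in\Omega,\ |\arg k|\leq\tfrac\pi2-\eta.
\end{equation}

A nonzero holomorphic function of exponential type on $|k|>R$ can be written near $\infty$ as $k^m(1+o(1))$ times an entire function of exponential type. So the following classical facts \cite[Lectures 8, 11 and 24]{Lev} apply to any such function $F$.
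\begin{itemize}
\item[(a)] The indicator $h_F(\theta)=\limsup_{t\to\infty}t^{-1}\log|F(te^{i\theta})|$ is continuous.
\item[(b)] (Cartan) For each $\eta>0$ there is $C_\eta$ such that, for all large $X$, we have $\log|F|\geq-C_\eta X$ on $R<|k|\leq X$ outside a union of discs whose radii sum to at most $\eta X$.
\item[(c)] (Carleman) The zeros $k_l$ of $F$ with $\re k_l>0$ and $2R<|k_l|\leq X$ satisfy
\[
\sum_l\re\frac1{k_l}\leq\Big(\frac{h_F(\pi/2)+h_F(-\pi/2)}{2\pi}+o(1)\Big)\log X.
\]
\end{itemize}

\begin{lemma}\label{lem31}
The function $\widetilde Q_j:=Q_j/\Gamma_j$ is holomorphic and of exponential type on $|k|>R$. Its indicator equals $2\pi$ at $\theta=\pm\pi/2$.
\end{lemma}

\begin{proof}
This function is holomorphic and has finite order. Consider a ray with $0<|\arg k|<\pi/2$. On it $|\widetilde Q_j(k)|=|s|e^{o(|k|)}$ by \eqref{asy1}, while \eqref{Bsmall} and the reflection formula give
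\[
|\widetilde Q_j(-k)|\leq\frac{e^{C|k|}}{|\Gamma(2k/b)\Gamma(-2k/b)|}\leq e^{C'|k|}.
\]
Thus $\widetilde Q_j$ is exponentially bounded on every ray off the coordinate axes. The Phragm\'en--Lindel\"of theorem, applied in narrow sectors, shows that it has exponential type. The last assertion follows from (a).
\end{proof}

For $r\in\{0,\dots,b-1\}$, define
\[
F_r(k):=\sum_{j=0}^{b-1}e^{-2\pi irj/b}\,d_j\prod_{\substack{0\leq l\leq b\\ l\neq j,\,j+1}}\widetilde Q_l(k).
\]
By Lemma \ref{lem31}, $F_r$ has exponential type and its indicator at $\pm\pi/2$ is at most $2\pi(b-1)$. The $F_r$ form the discrete Fourier transform of $b$ nonzero functions, so
\begin{equation}\label{notall}
F_r\not\equiv0\quad\text{for at least one }r.
\end{equation}
Put $\omega:=e^{2\pi i(2k-r)/b}$. By \eqref{Pj}, the sequence $\omega^jP_j$ has period $b$. We multiply the first formula in \eqref{Pj} by $\omega^j$, sum over $j$, and use $\Gamma_j\Gamma_{j+1}=\Gamma_0\Gamma_1e^{4\pi ijk/b}$. The result is
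\begin{equation}\label{FG}
F_r=\frac{(1-\omega^{-1})\Gamma_0\Gamma_1}{2iks}\,\widetilde Q_0\cdots\widetilde Q_b\sum_{j=0}^{b-1}\omega^jP_j.
\end{equation}

Now let $n\in N_-$ and $k\in D_n$. Put $A_j:=W(u_k,y_j)$ and $p_j:=B_j/A_j$. By \eqref{asy2}, $A_j$ has no zeros in $D_n$, so $p_j$ is holomorphic there. By \eqref{split},
\begin{equation}\label{local}
Q_j=A_j(s+\nu p_j),\qquad P_j=\frac{p_j}{s+\nu p_j}.
\end{equation}
On $D_n$ we have $|\Gamma_j|=e^{O(n)}n^{n/b}$. Hence \eqref{Bsmall}, Lemma \ref{lem22} and the maximum principle give
\begin{equation}\label{psmall}
|\nu|\leq1,\qquad |p_j|\leq e^{Cn}n^{-2n/b}\qquad\text{on }D_n,\quad 0\leq j\leq b.
\end{equation}

We call a set $N$ of positive integers \emph{negligible} if $\sum_{n\in N,\,n\leq X}1/n=o(\log X)$. Sets of density zero are negligible, and infinite arithmetic progressions are not.

\begin{lemma}\label{lem32}
If $F_r\not\equiv0$, then $N_-\cap(r+b\Z)$ is negligible.
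\end{lemma}

\begin{proof}
We claim that, for all $n$ outside a set of density zero, $F_r$ has at least $b-1$ zeros in $D_n$, and at least $b$ zeros if $n\in N_-\cap(r+b\Z)$.

If $n\in N_+$, all $Q_j$ vanish at a common point of $D_n$ by Lemma \ref{lem22}. So $F_r$ has a zero of order at least $b-1$ there.

Let $n\in N_-$. On the annulus $\frac1{10}\leq|k-\frac n2|\leq\frac15$, the function $|s|$ is bounded above and below. There \eqref{asy2} and \eqref{FG}--\eqref{psmall} give
\begin{equation}\label{approx}
F_r=(1-\omega^{-1})s^{b-1}\Phi_n+O(e^{Cn}n^{-2n/b}),
\end{equation}
where
\[
\Phi_n:=\frac{\Gamma_0\Gamma_1}{2ik}\prod_{l=0}^b\frac{A_l}{\Gamma_l}\sum_{j=0}^{b-1}\omega^jp_j
\]
is holomorphic in $D_n$. The first term in \eqref{approx} vanishes at $n/2$ to order at least $b-1$. If $n\equiv r\pmod b$, then $\omega=1$ at $n/2$, and the order is at least $b$.

Fix $\eta>0$ and let $X$ be large. By (b), for all but $O(\eta X)$ integers $n\in[\eta X,X]$, the annulus contains a circle centered at $n/2$ on which $|F_r|\geq e^{-C_\eta n/\eta}$. This is larger than the error in \eqref{approx}, so Rouch\'e's theorem gives the asserted number of zeros. Since $\eta$ is arbitrary, the claim follows.

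Each zero in $D_n$ contributes $(2+o(1))/n$ to the sum in (c). Therefore
\[
2(b-1)\log X+\sum_{\substack{n\in N_-\cap(r+b\Z)\\ n\leq X}}\frac2n\leq\big(2(b-1)+o(1)\big)\log X,
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{lem33}
If $F_r\equiv0$, then every large $n\in r+b\Z$ belongs to $N_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem22} we may assume $n\in N_-$. Then \eqref{FG} and \eqref{local} imply
\begin{equation}\label{vanish}
\sum_{j=0}^{b-1}\omega^j\frac{\nu p_j}{s+\nu p_j}\equiv0\qquad\text{on }D_n.
\end{equation}
Suppose that $\nu(n/2)\neq0$, and let $k\to n/2$, so that $\omega\to1$. If $p_j(n/2)\neq0$, the $j$-th term tends to $1$. Otherwise it tends to the value of $\nu p_j'/(s'+\nu p_j')$, which is $o(1)$ as $n\to\infty$ by \eqref{psmall}. The first case occurs for some $j$. Indeed, if it did not, then $B_j(n/2)=0$ for all $j\in\Z$, and the nonzero solution $\psi_{-n/2}$ would be proportional to both $y_0$ and $y_1$. So \eqref{vanish} fails for large $n$.

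Thus $\nu(n/2)=0$. By \eqref{split}, $\Psi_{n/2}=0$. Hence $n/2$ is the unique zero of $\mu$ in $D_n$, and $\psi_k=\Psi_k/\mu$ is holomorphic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{thmA} gives (1)$\Rightarrow$(2). A half-line has only one point from which an odd number of semi-arcs issue, so (2)$\Rightarrow$(3).

Suppose that (3) holds and (1) fails, so $q$ has the form \eqref{twosided}. Since all large integers lie in $N_+\cup N_-$, Lemmas \ref{lem32} and \ref{lem33} show that the complement of $N_+$ is negligible. Now replace $q(x)$ by $q(-x)$. This does not change $\triangle$, and it replaces $\psi_k(x)$ by $\psi_{-k}(-x)$. So it exchanges $N_+$ and $N_-$, and the complement of $N_-$ is negligible too. On the other hand, \eqref{notall} and Lemma \ref{lem32} give an $r$ such that $N_-\cap(r+b\Z)$ is negligible. Then the set of all positive integers in $r+b\Z$ is negligible, a contradiction.
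\end{proof}

\section{Formal dispersion series: A general theory}\label{sec4}

In this section $L$ is arbitrary. We first turn condition (3) of Theorem \ref{main2} into algebraic identities. We use the coordinates $k_i:=k\cdot e_i$. For $\gamma\in L$, the linear form $k\cdot\gamma$ then has integer coefficients, and the shift $k\mapsto k+\gamma$ adds to $k_i$ an integer combination of the $g_{ij}$. Define
\[
E(\gamma):=2k\cdot\gamma+\gamma\cdot\gamma,\qquad
\Sigma_j(k):=(-1)^{j-1}\sum\frac{c_{\alpha_1}\cdots c_{\alpha_j}}{E(\gamma_1)\cdots E(\gamma_{j-1})}.
\]
Here $\gamma_l=\alpha_1+\dots+\alpha_l$, and the sum is over all \emph{closed walks}, i.e. sequences in $S$ with $\gamma_j=0$ and $\gamma_1,\dots,\gamma_{j-1}\neq0$. The expansion of $\Sigma_j$ at $k=\infty$ consists of homogeneous rational functions of degree at most $1-j$. Thus
\[
\Sigma_V:=\sum_{j\geq1}\Sigma_j
\]
is a well-defined formal series of homogeneous rational functions. Its component of degree $0$ is the mean value of $V$.

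\begin{lemma}\label{lem41}
If $|k|^2$ is an eigenvalue of $H_V(k)$ for every $k\in\R^d$, then $\Sigma_V=0$.
\end{lemma}

\begin{proof}
In the Fourier basis, $H_V(k)-k\cdot k=E+V$. The set of $k\in\C^d$ for which this operator has a kernel is the zero set of a regularized determinant, which is entire in $k$. This set contains $\R^d$, so it equals $\C^d$.

Take $k=it\beta$, where $\beta\in\R^d$ satisfies $|\beta\cdot\gamma|\geq c|\gamma|^{-d}$ for all $\gamma\in L\setminus\{0\}$. Then
\[
|E(\gamma)|\geq\max\{2t|\beta\cdot\gamma|,|\gamma|^2\}\geq c't^{2/(d+2)},\qquad\gamma\neq0.
\]
For large $t$, we may therefore eliminate the nonzero Fourier modes of a kernel element by a Neumann series. The remaining equation is $\sum_j\Sigma_j(it\beta)=0$, and the terms with $j>J$ contribute $O(t^{-2J/(d+2)})$. Letting $t\to\infty$, we see that every homogeneous component of $\Sigma_V$ vanishes at $\beta$. Such $\beta$ are dense in $\R^d$.
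\end{proof}

\begin{lemma}\label{lem42}
Let $q$ be a trigonometric polynomial of one variable. If $\Sigma_q=0$, then $q$ is one-sided.
\end{lemma}

\begin{proof}
After scaling, $L=\Z$. For $\im k\geq R$ and $n\neq0$, we have $|E(n)|\geq|k|$. So $|\Sigma_j(k)|\leq C^j|k|^{1-j}$, and $\Sigma(k):=\sum_j\Sigma_j(k)$ is bounded and holomorphic in this half-plane.

The same estimate holds for $j\leq J$ on $|k|\geq C_1J$, with $C_1$ independent of $J$. So $\sum_{j\leq J}\Sigma_j$ is holomorphic and uniformly bounded there. Since $\Sigma_q=0$, it is $O(k^{-J})$ at $\infty$, and the Schwarz lemma gives
\[
\Big|\sum_{j\leq J}\Sigma_j(k)\Big|\leq C(C_1J/|k|)^J.
\]
Choosing $J=\lfloor|k|/2C_1\rfloor$, we obtain $|\Sigma(k)|\leq Ce^{-c|k|}$ on $\im k\geq R$. This forces $\Sigma\equiv0$. The Neumann series then provides a Floquet solution of \eqref{hill} with $\lambda=k^2$ and multiplier $e^{2\pi ik}$. Hence $\triangle(k^2)=\cos2\pi k$ and $\sigma(q)=[0,\infty)$. Since also $q_0=0$, Theorem \ref{main1} applies.
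\end{proof}

Now let $d\geq2$. We use the Weyl calculus of formal symbols $U=\sum_\gamma U_\gamma(k)\mathbf e^\gamma$, where $\mathbf e^\gamma=e^{i\gamma\cdot x}$. Each $U_\gamma$ is a formal series of homogeneous rational functions. The degrees are bounded above, and only finitely many $\gamma$ occur in each degree. The product is
\[
(f\mathbf e^\gamma)(\tilde f\mathbf e^{\tilde\gamma})
=f(k+\tfrac12\tilde\gamma)\,\tilde f(k-\tfrac12\gamma)\,\mathbf e^{\gamma+\tilde\gamma},
\]
where shifts are defined by Taylor's formula. Write $\deg$ for the highest degree, and put $H_0=k\cdot k$. Then
\begin{equation}\label{comm}
[H_0,f\mathbf e^\gamma]=2(k\cdot\gamma)f\mathbf e^\gamma,\qquad
\deg[U,\widetilde U]\leq\deg U+\deg\widetilde U-1.
\end{equation}

If $\deg U\leq0$, define $\Sigma_U$ as before, with $c_{\alpha_l}$ replaced by $U_{\alpha_l}(k+\gamma_l-\frac12\alpha_l)$. We have $\Sigma_U=0$ if and only if
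\begin{equation}\label{wave}
(H_0+U)\Theta=\Theta H_0\quad\text{for some $\Theta$ with }\deg(\Theta-1)<0.
\end{equation}
Indeed, multiplying $\Theta$ on the right by a function of $k$, we may assume that its coefficient of $\mathbf e^0$ is $1$. The components of \eqref{wave} with $\gamma\neq0$ then determine $\Theta$ by iteration, and the component $\gamma=0$ reads $\Sigma_U=0$.

Fix a primitive vector $\rho\in L$ and choose the basis so that $e_1=\rho$. Denote
\[
\xi:=k_1,\qquad\kappa:=(k_2,\dots,k_d),\qquad\varepsilon:=g_{11},\qquad\mathbf g:=(g_{12},\dots,g_{1d}).
\]

\begin{lemma}\label{lem43}
There are symbols $X=\sum_{j\geq1}X^{(j)}$ and $U=\sum_{j\geq1}U^{(j)}$ such that
\begin{equation}\label{normal}
e^{-X}(H_0+V)e^X=H_0+U,\qquad U=\sum_{n\in\Z}w_n\mathbf e^{n\rho},
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(1)] $\deg X^{(j)}\leq1-2j$ and $\deg U^{(j)}\leq2-2j$.
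\item[(2)] In each degree, the coefficient of $\mathbf e^\gamma$ in $X^{(j)}$ or $U^{(j)}$ is a universal linear combination of the monomials $c_{\alpha_1}\cdots c_{\alpha_j}$ with $\sum\alpha_l=\gamma$. The coefficients of this combination are polynomials over $\Q$ in the $g_{il}$, the $k_i$ and the $(k\cdot\gamma')^{-1}$ with $\gamma'\notin\Z\rho$.
\item[(3)] $U^{(1)}=\sum_nc_{n\rho}\mathbf e^{n\rho}$, and $w_n$ depends only on $\kappa$ for $n\neq0$.
\item[(4)] If $\Sigma_V=0$, then $\Sigma_U=0$ and $w_0=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The part of \eqref{normal} of order $j$ in the $c_\alpha$ is $[H_0,X^{(j)}]+Y=U^{(j)}$. Here $Y=V$ for $j=1$. For $j>1$, $Y$ is a rational combination of iterated commutators of $V$ or $[H_0,X^{(l)}]$ with symbols $X^{(l')}$, where $l,l'<j$. By induction and \eqref{comm}, $\deg Y\leq2-2j$. We set
\begin{align*}
U^{(j)}_\gamma&=0,& X^{(j)}_\gamma&=-\frac{Y_\gamma}{2k\cdot\gamma},&&\gamma\notin\Z\rho,\\
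U^{(j)}_{n\rho}&=Y_{n\rho}|_{\xi=0},& X^{(j)}_{n\rho}&=-\frac{Y_{n\rho}-Y_{n\rho}|_{\xi=0}}{2n\xi},&&n\neq0,
\end{align*}
and $U_0^{(j)}=Y_0$, $X_0^{(j)}=0$. The factor $\xi$ cancels in the second line, so (1)--(3) hold.

Let $\Sigma_V=0$. Then $\Sigma_U=0$ by \eqref{wave} and \eqref{normal}. Suppose that $w_0\neq0$, and consider the component of $\Sigma_U$ of degree $\deg w_0$. The walk of length one contributes the leading part of $w_0$, which has no pole along $\xi=0$. Longer walks containing a factor $w_0$ have lower degree. The remaining walks contribute, by (3), a polynomial in $1/\xi$ without constant term and with coefficients depending on $\kappa$. These contributions cannot cancel, so $w_0=0$.
\end{proof}

Assume that $\Sigma_V=0$, and put $\eta:=\xi/\varepsilon$. Then $E(N\rho)=\varepsilon(2N\eta+N^2)$, and Lemma \ref{lem43}-(4) gives
\begin{equation}\label{reduced}
\sum_{j\geq2}(-1)^{j-1}\sum_{n_1,\dots,n_j}
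\frac{\prod_{l=1}^j\varepsilon^{-1}w_{n_l}\big(\kappa+(N_l-\frac12n_l)\mathbf g\big)}{\prod_{l=1}^{j-1}(2N_l\eta+N_l^2)}=0.
\end{equation}
The inner sum is over closed walks in $\Z$ with partial sums $N_l$. Each homogeneous component of \eqref{reduced} is a polynomial in $1/\eta$. Hence the coefficient of each power of $1/\eta$ vanishes as a formal series in $\kappa$.

\begin{proof}[Proof of Theorem \ref{main3}]
Lemma \ref{lem41} gives $\Sigma_V=0$, so $0\notin S$. For $d=1$ we apply Lemma \ref{lem42}. For $d\geq2$, the part of \eqref{reduced} of degree $0$ in $\kappa$ says that $\Sigma_q=0$ for $q=\varepsilon^{-1}\sum_nc_{n\rho}e^{inx}$. By Lemma \ref{lem42}, this $q$ is one-sided for every primitive $\rho$.
\end{proof}

\section{Generic lattices: Proof of Theorem \ref{main2}}\label{sec5}

Suppose that $d\geq2$ and that $0$ is an interior point of $\conv S$. We keep the notation of Lemma \ref{lem43}. Define $a_\pm>0$ by requiring that $\pm\rho/a_\pm$ lie on the boundary of $\conv S$. For $n\geq1$, at least $na_\pm$ elements of $S$ are needed to obtain the sum $\pm n\rho$. Therefore
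\begin{equation}\label{degree}
\deg w_{\pm n}\leq2-2na_\pm.
\end{equation}
If $j=na_\pm$ is an integer, let $w^*_{\pm n}$ be the component of $w_{\pm n}$ of degree $2-2j$. It comes from $U^{(j)}$ only. Otherwise put $w^*_{\pm n}=0$. By Lemma \ref{lem43}-(2), the rational function $w^*_{\pm n}=w_{\pm n}^*(\kappa;g,c)$ makes sense for every complex symmetric matrix $g$.

\begin{lemma}\label{lem51}
Let $\bar g$ be a complex symmetric matrix such that $\bar g_{11}=0$ and the other entries $\bar g_{ij}$, $i\leq j$, are algebraically independent. Let $\bar c_\alpha\neq0$ for all $\alpha\in S$. Then there are $n_\pm\geq1$ such that $w^*_{\pm n_\pm}(\kappa;\bar g,\bar c)\not\equiv0$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is identical. Choose a linear form $\ell$ with $\ell\leq1$ on $S$ and $\ell(\rho)=a_+$, and put $F:=S\cap\{\ell=1\}$. Then $\rho/a_+\in\conv F$, and $w_n^*$, $n\geq1$, involves only the $c_\alpha$ with $\alpha\in F$. Suppose that all these $w_n^*$ vanish identically at $(\bar g,\bar c)$.

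{\bf Step 1.} We pass to a matrix of rank one.

Let $h=(0,h_2,\dots,h_d)$, with $h_2,\dots,h_d$ linearly independent over $\Q$, and put $g^*_{ij}:=h_ih_j$. The identities $w_n^*\equiv0$, $n\geq1$, define a subvariety of $\{g_{11}=0\}\times(\C^*)^F$ over $\Q$. Its projection to $\{g_{11}=0\}$ contains the generic point $\bar g$, and hence a nonempty Zariski open set. Take a line through $g^*$ that meets this open set. Over the generic point of the line, the subvariety has a point $(g(z),c(z))$ with coordinates in the field of Puiseux series in $z$, where $g(0)=g^*$ and $c_\alpha(z)\neq0$.

Consider the lower convex envelope of the function $\alpha\mapsto\operatorname{ord}_zc_\alpha(z)$ on $F$. Choose a rational affine function that supports it at $\rho/a_+$. Since $\ell=1$ on $F$, this is the restriction of a linear form $m$. Replacing $c_\alpha(z)$ by $z^{-m(\alpha)}c_\alpha(z)$ multiplies $w_n^*$ by $z^{-m(n\rho)}$. We may now set $z=0$. This gives a potential $V^*=\sum_{\alpha\in F^*}c^*_\alpha\mathbf e^\alpha$, with all $c_\alpha^*\neq0$, such that
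\begin{equation}\label{limit}
F^*\subset F,\qquad\rho/a_+\in\conv F^*,\qquad w_n^*(\kappa;g^*,c^*)\equiv0\quad(n\geq1).
\end{equation}

{\bf Step 2.} We show that \eqref{limit} is impossible.

For $V^*$, the frequency $n\rho$ can occur in $U^{(j)}$ only if $j=na_+$. So \eqref{limit} says that the component of degree $2-2j$ of every $U^{(j)}$ is zero. In the part of \eqref{normal} of order $j$, keep only the terms of degree $2-2j$. This replaces commutators by Poisson brackets. Then put $g=g^*$ and restrict to the line $(k_1,\dots,k_d)=th$. On this line $k\cdot\gamma=t\,h(\gamma)$, where $h(\sum n_ie_i):=\sum n_ih_i$. The form $h$ vanishes on $L$ only at $\Z\rho$, so no denominator vanishes. The bracket restricts to
\[
\{f,\tilde f\}=\partial_tf\,D\tilde f-Df\,\partial_t\tilde f,\qquad D\mathbf e^\gamma:=h(\gamma)\mathbf e^\gamma,
\]
on the commutative ring $\C[L]((t^{-1}))$, and $[H_0,\cdot\,]$ becomes $\{t^2,\cdot\,\}$. We obtain an element $X^*=O(t^{-1})$ such that the ring automorphism $\exp\{\,\cdot\,,X^*\}$ maps $t^2+V^*$ to $t^2$.

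Let $\langle\,\cdot\,\rangle$ denote the projection onto the frequencies in $\Z\rho$, and let $\operatorname{Res}$ be the coefficient of $t^{-1}$. Since
\[
\{f,\tilde f\}=\partial_t(fD\tilde f)-D(f\partial_t\tilde f),
\]
the map $\operatorname{Res}\langle\,\cdot\,\rangle$ vanishes on brackets. It is therefore invariant under the above automorphism, and
\[
\binom{j-\frac12}{j}\big\langle(V^*)^j\big\rangle
=\operatorname{Res}\big\langle(t^2+V^*)^{j-\frac12}\big\rangle
=\operatorname{Res}\,t^{2j-1}=0,\qquad j\geq1.
\]
Let $f$ be the image of $V^*$ in the Laurent polynomial ring $\C[L/\Z\rho]$. All positive powers of $f$ have constant term zero. Since $\ell(\rho)\neq0$, the projection to $L/\Z\rho$ is injective on $F^*$. So \eqref{limit} shows that the Newton polytope of $f$ contains $0$. This contradicts Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{thmA} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is obvious. Suppose that (3) holds and $0\in\conv S$. By Lemma \ref{lem41}, $\Sigma_V=0$ and $0\notin S$.

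{\bf Step 1.} We reduce to the case where $0$ is an interior point.

A closed walk uses only frequencies in the smallest face of $\conv S$ that contains $0$. Discard all other frequencies, and intersect $L$ with the linear span of this face. The identity $\Sigma_V=0$ is preserved. So is genericity, because a basis of the new lattice extends to a basis of the old one. Thus we may assume that $0$ is an interior point of $\conv S$. Lemma \ref{lem42} excludes $d=1$, so $d\geq2$.

{\bf Step 2.} We choose $\rho$ and a valuation.

The field $K:=\Q(g_{ij},c_\alpha)$ is a finite extension of a purely transcendental field $K_0$ whose variables include the $g_{ij}$, $i\leq j$. For primitive $\rho\in L$, the number $\rho\cdot\rho$ is a nonzero linear form in these variables. The order of vanishing along this form is a valuation of $K_0$, and we extend it to a valuation $v$ of $K$. Different pairs $\pm\rho$ give non-proportional forms. Only finitely many of them divide a denominator in the minimal polynomials of the $c_\alpha^{\pm1}$ over $K_0$. Since $d\geq2$, we can therefore choose $\rho$ such that
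\[
v(c_\alpha)=0\quad(\alpha\in S),\qquad a_+>1,\qquad a_->1.
\]
Take a basis with $e_1=\rho$. Then $v(\varepsilon)=1$, and the residues of the other $g_{ij}$ are algebraically independent. The residue field is countable and has characteristic zero, so it embeds in $\C$.

Extend $v$ to $K(\kappa)$ by letting the value of a polynomial be the least value of its coefficients. The forms $k\cdot\gamma|_{\xi=0}$ with $\gamma\notin\Z\rho$ have value $0$. By Lemma \ref{lem43}-(2), all homogeneous components of the $w_n$ have nonnegative value. Applying Lemma \ref{lem51} to the residues of $g$ and $c$, we find $n_\pm\geq1$ with
\begin{equation}\label{unit}
v(w^*_{\pm n_\pm})=0.
\end{equation}

{\bf Step 3.} We balance the positive and negative frequencies.

Consider the ring of series $f=\sum_{m\geq0}f_m(\kappa)$, where $f_m\in K(\kappa)$ is homogeneous of degree $-m$ and $v(f_m)$ is bounded below. For $\delta>0$, Gauss's lemma shows that
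\[
v_\delta(f):=\min_m\big(v(f_m)+\delta m\big)
\]
is a valuation on this ring. For $f\neq0$ it is continuous in $\delta$. Differentiation in $\kappa$ does not decrease $v$, so Taylor's formula gives
\begin{equation}\label{shift}
v_\delta\big(f(\kappa+t\mathbf g)-f(\kappa)\big)\geq v_\delta(f)+\delta,\qquad t\in\Q.
\end{equation}

Put $\widetilde w_n:=w_n/\varepsilon$. By \eqref{degree} and \eqref{unit},
\begin{equation}\label{slope}
\frac{v_\delta(\widetilde w_{\pm n})}n\geq2\delta a_\pm-\frac{1+2\delta}n\quad(n\geq1),
\qquad\text{with equality for }n=n_\pm.
\end{equation}
The right hand side is strictly increasing in $n$. Hence
\[
m_\pm(\delta):=\inf_{n\geq1}\frac{v_\delta(\widetilde w_{\pm n})}n
\]
is attained among $n\leq n_\pm$, and is continuous in $\delta$. By \eqref{slope}, both $m_\pm(\delta)$ are negative for small $\delta$. Both are positive for large $\delta$, because $a_\pm>1$. Fix $\delta$ such that $m_+(\delta)+m_-(\delta)=0$, and define
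\[
\beta_n:=v_\delta(\widetilde w_n)-n\,m_+(\delta),\qquad n\neq0.
\]
Then $\beta_n\geq0$ for all $n$, and \eqref{slope} gives $\beta_{\pm n}\geq(1+2\delta)(n/n_\pm-1)$ for $n\geq1$. Therefore the set $Z:=\{n:\beta_n=0\}$ is finite and contains integers of both signs. Moreover, $\beta_n$ has a positive lower bound outside $Z$.

{\bf Step 4.} We pass to a potential of one variable.

The graded ring associated with $v_\delta$ is an integral domain containing $\Q$. For $n\in Z$, let $q_n\neq0$ be the initial form of $\widetilde w_n$ in this ring. The $\Q$-algebra generated by these finitely many elements embeds in $\C$. So we may regard
\[
q(x):=\sum_{n\in Z}q_ne^{inx}
\]
as a complex trigonometric polynomial.

Consider the coefficient of a fixed power of $1/\eta$ in \eqref{reduced}. A closed walk $(n_1,\dots,n_j)$ contributes a rational multiple of the product in the numerator. Since $\sum n_l=0$, it follows from \eqref{shift} that this product has value $\sum_l\beta_{n_l}$. The value is $0$ if all $n_l\in Z$, and has a fixed positive lower bound otherwise. In the first case the initial form of the product is $q_{n_1}\cdots q_{n_j}$, again by \eqref{shift}. Taking the part of value $0$ in \eqref{reduced}, we conclude that $\Sigma_q=0$.

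By Lemma \ref{lem42}, $q$ is one-sided. This is impossible, since $Z$ contains integers of both signs. Hence (3)$\Rightarrow$(1).
\end{proof}

\end{document}
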